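\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sHom}{{\mathcal H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Frobenius splittings and ordinary abelian varieties]{Frobenius splittings of open subsets and the characterization of ordinary abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacon and Patakfalvi on varieties of Frobenius stable Kodaira dimension zero. It rests on descending a Frobenius splitting from an open subset to the Albanese variety, and it uses neither generic vanishing nor Fourier--Mukai inversion.
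\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kawamata's theorems in positive characteristic}
Over the complex numbers, a smooth projective variety of Kodaira dimension zero maps onto its Albanese variety, and it does so birationally when the two have the same dimension \cite{Kaw81}. Hacon and Patakfalvi found a counterpart in characteristic $p$, in which the Kodaira dimension is replaced by its Frobenius stable version $\kappa_S$ (see \S\ref{ss-kappa}). The purpose of this paper is to give a simple proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1.1]{HP16}, \cite{HPZ19}}]\label{t-main}
Let $k$ be algebraically closed of characteristic $p>0$, and let $a:X\to A$ be the Albanese morphism of a smooth projective $k$-variety.
\begin{enumerate}
\item When $\kappa_S(X)=0$, the morphism $a$ is surjective, and so $b_1(X)\leq 2\dim X$.
\item The equalities $\kappa_S(X)=0$ and $b_1(X)=2\dim X$ hold exactly when $X$ is birational to an ordinary abelian variety. In that case $\deg a=1$.
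\end{enumerate}
\end{thm}

The first $\ell$-adic Betti number $b_1(X)$ equals $2\dim A$. In \cite{HP16} the characterization in (2) includes the further condition $p\nmid\deg a$, which Hacon, Patakfalvi and Zhang \cite{HPZ19} showed to be superfluous. The statement above implies both versions.

\subsection{Earlier proofs}
The proof in \cite{HP16} begins with a generic vanishing theorem for Cartier modules, and recovers an inverse limit of Frobenius pushforwards from a homotopy colimit of Fourier--Mukai transforms. Point (2) also relies on a theorem of Pink and Roessler. In \cite{HPZ19} the latter is replaced by an elementary lemma. Generic vanishing and Fourier--Mukai inversion are still used there for both points, together with quotients by foliations for separability and a base change by isogenies for birationality.

Baudin \cite{Bau24,Bau25b} proved that $\kappa_S(X)=0$ forces $A$ to be ordinary and $a$ to be a separable fibration. He works with Cartier crystals and their Fourier--Mukai transforms, a theory simplified in \cite{Bau25a}. For $F$-split projective varieties the same conclusion had been reached by Ejiri \cite{Eji19}. These papers also contain results that we do not address, concerning non-ordinary abelian varieties, the fibers of $a$, and effective bounds.

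\subsection{Splittings of open subsets}
A variety $U$ is \emph{$F$-split} if there is an $\sO_U$-linear map $\varphi:F_*\sO_U\to\sO_U$ with $\varphi(1)=1$, where $F$ is the absolute Frobenius. If $\kappa_S(X)=0$, then the complement of a suitable pluricanonical divisor is $F$-split and has only constant regular functions (Lemma \ref{l-kappa}). This is the only consequence of $\kappa_S(X)=0$ that we need.

\begin{thm}\label{t-open}
Let $a:X\to A$ be the Albanese morphism of a normal projective variety over $k$. Suppose that $X$ has an $F$-split open subset $U$ with $H^0(U,\sO_U)=k$. Then
\begin{enumerate}
\item $A$ is ordinary and $a$ is surjective;
\item $a$ is separable and $a_*\sO_X=\sO_A$.
\end{enumerate}
\end{thm}

The idea is as follows. The bundle $F_*\sO_A$ is an iterated extension of torsion line bundles, and such bundles acquire no new sections on $U$. Consequently the splitting of $U$ restricts to a splitting of $A$, which preserves the ideal of $a(X)$. Since $\omega_A$ is trivial, a splitting of $A$ preserves no nonzero proper ideal. This proves (1), using only $H^0$ and $H^1$, and separability follows at once. For the equality $a_*\sO_X=\sO_A$, we embed $a_*\sO_X/\sO_A$ in a coherent sheaf $\sN$ which injects into its own Frobenius pullback. If $\sN\neq0$, then Serre vanishing on $\Pic^0(A)$ leads to a nontrivial torsion line bundle with a section on $U$, which is impossible. The argument involves no limits, crystals, foliations or covers of $X$.

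Several ingredients are borrowed. Defining a $p^{-1}$-linear map by a pluricanonical form is as in \cite[Lemmas 2.2.3 and 4.2.5]{HP16}. The structure of $F_*\sO_A$ goes back to Oda \cite{Oda71}, and was applied to Albanese morphisms by Sannai and Tanaka \cite{ST16}. The remark on preserved ideals is standard in the theory of $F$-singularities (cf.\ \cite{Fed83}), and sheaves injecting into their Frobenius pullback are Lyubeznik's roots \cite{Lyu97}. Lemma \ref{l-sum} and its use are adapted from \cite[Lemmas 1.1 and 2.2]{HPZ19}. What remains of Fourier--Mukai theory is the duality computation of Hacon \cite{Hac04} in Lemma \ref{l-twist}, which we prove in full.

The same lemma quickly gives the generic vanishing theorem of \cite{HP16}. We include it for completeness, although it plays no role in the proof of Theorem \ref{t-main}. Write $\hat A=\Pic^0(A)$, let $\sL$ be the normalized Poincar\'e bundle on $A\times\hat A$, and set $D_A=R\sHom(-,\sO_A[\dim A])$ and $R\hat S=Rp_{\hat A*}(p_A^*(-)\otimes\sL)$.

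\begin{thm}[{cf.\ \cite[Theorem 1.3.1, Corollary 3.1.4]{HP16}}]\label{t-gv}
Let $\Omega$ be a coherent sheaf on an abelian variety $A$ over $k$, equipped with a homomorphism $F^s_*\Omega\to\Omega$ for some $s>0$; an example is $S^0a_*\omega_X$. For $i<0$ and $e\gg0$ the induced map
\[
\sH^i\bigl(R\hat S D_A(\Omega)\bigr)\longrightarrow \sH^i\bigl(R\hat S D_A(F^{es}_*\Omega)\bigr)
\]
is zero. The direct limit over $e$ of the sheaves on the right is zero as well.
\end{thm}

\subsection{Organization}
Section \ref{s-prelim} lists the standard results that we quote and proves three short lemmas on abelian varieties. Section \ref{s-nonvan} contains the non-vanishing statement needed for point (2), followed by the proof of Theorem \ref{t-gv}. Theorems \ref{t-main} and \ref{t-open} are proved in Section \ref{s-geom}. Their first points depend only on \S\S\ref{ss-standard}, \ref{ss-frob}, \ref{ss-kappa} and \ref{ss-one}.

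\section{Preliminaries}\label{s-prelim}

Everything takes place over $k$, and $A$ is an abelian variety of dimension $g$. We identify closed points of $\hat A$ with line bundles on $A$, and write the group law of $\hat A$ additively when convenient. For a coherent sheaf $\sG$ on $A$, the set
\[
V^0(\sG)=\{P\in\hat A\mid H^0(A,\sG\otimes P)\neq0\}
\]
is closed by semicontinuity.

\subsection{Standard results}\label{ss-standard}
Besides duality and cohomology and base change, we use the following facts.
\begin{enumerate}
\item[(a)] If $a:X\to A$ is the Albanese morphism of a normal projective variety, then $a^*$ identifies $\hat A$ with $(\Pic^0_{X/k})_{\rm red}$. Hence $a^*$ is injective on $\hat A$ and on its tangent space $H^1(A,\sO_A)$ \cite[9.5.11, 9.5.25]{Kle05}.
\item[(b)] A nontrivial $P\in\hat A$ has no cohomology. Multiplication by a nonzero integer is an isogeny, and a nonzero abelian variety has nonzero torsion points \cite[\S\S6, 8]{Mum70}.
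\item[(c)] An abelian variety is ordinary if and only if it is $F$-split \cite[Lemma 1.1]{MS87}.
\item[(d)] If $H$ is an ample line bundle on $\hat A$, then $H^i(\hat A,H^{-1})\neq0$ exactly for $i=g$. There is an isogeny $\lambda_H:\hat A\to A$ with $(\lambda_H\times\id)^*\sL\cong\mu^*H\otimes p_1^*H^{-1}\otimes p_2^*H^{-1}$, where $\mu$ is the addition of $\hat A$ \cite[\S\S8, 13, 16]{Mum70}.
\item[(e)] (Serre--Fujita vanishing \cite{Fuj83}.) Let $\sG$ be a coherent sheaf and $H$ an ample line bundle on a projective variety. There is an $m_0$ such that $H^i(\sG\otimes H^m\otimes Q)=0$ for all $i>0$, $m\geq m_0$ and all nef line bundles $Q$.
\end{enumerate}
We apply (e) only to algebraically trivial $Q$, where it amounts to Serre vanishing in a family.

\subsection{The bundle $F_*\sO_A$}\label{ss-frob}
From now on, $W$ denotes the vector bundle $\sHom(F_*\sO_A,\sO_A)$.

\begin{lem}\label{l-filt}
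If $f:A'\to A$ is an isogeny, then $f_*\sO_{A'}$ has a filtration whose graded pieces are torsion elements of $\hat A$. The bundles $F_*\sO_A$ and $W$ have such filtrations with graded pieces killed by $p$.
\end{lem}

\begin{proof}
The map $f$ is a torsor under its kernel $G$, and $f_*\sO_{A'}$ is the bundle associated with the regular representation of $G$. Representations of $G$ are modules over the finite dimensional commutative algebra dual to $k[G]$, so the irreducible ones have dimension one. The associated line bundles become trivial on $A'$, and therefore lie in the finite kernel of the dual isogeny \cite[\S15]{Mum70}. The morphism $F$ is an isogeny once the $k$-structure of its source is twisted, and $F^*P\cong P^p$. Dualizing gives the filtration of $W$.
\end{proof}

\begin{lem}\label{l-dual}
Let $\psi:F_*\sO_A\to\sO_A$ be a nonzero homomorphism, and let $x_1,\dots,x_{p^g}$ be a local basis of $F_*\sO_A$. Then there are regular functions $y_j$ on the same open set with $\psi(x_iy_j)=\delta_{ij}$. In particular, $f=\sum_i\psi(y_if)^px_i$ for every local section $f$ of $\sO_A$.
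\end{lem}

\begin{proof}
By duality for $F$, there are isomorphisms of $F_*\sO_A$-modules $W\cong F_*(\omega_A^{1-p})\cong F_*\sO_A$. Any nonzero global section is thus a generator, so every local section of $W$ has the form $\psi(y\cdot-)$. Apply this to the basis dual to $(x_i)$. If $f=\sum c_i^px_i$, then $\psi(y_jf)=c_j$.
\end{proof}

\subsection{Multiplication by $p$}

\begin{lem}\label{l-sum}
Let $T\subset\hat A$ be a nonempty closed subset with $0\notin T$ and $T\subset pT$. Then some finite sum of points of $T$ is a nonzero torsion point.
\end{lem}

\begin{proof}
Multiplication by $p$ is finite, so each component of $T$ of maximal dimension is the image of such a component. These components are finite in number, hence they are permuted. Choose one of them, $Z$, a power $q>1$ of $p$ with $qZ=Z$, and a point $z\in Z$.

The $n$-fold sums $(Z-z)+\dots+(Z-z)$ form an increasing chain of irreducible closed sets. They stabilize to a set $B$ which is closed under addition. For $b\in B$ we have $b+B=B$ by dimension, so $B$ is an abelian subvariety. It contains $qz-z$. If $n$ is a large multiple of $q-1$, the $n$-fold sum of $Z$ is therefore $nz+B=B$. When $B\neq0$ we conclude by (b). When $B=0$, the point $z$ is itself a nonzero torsion point.
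\end{proof}

\section{Non-vanishing}\label{s-nonvan}

\subsection{Twisting by a slightly positive bundle}
For an ample line bundle $H$ on $\hat A$ and a coherent sheaf $\sG$ on $A$, put
\begin{gather*}
E_H=R^gp_{A*}(\sL^{-1}\otimes p_{\hat A}^*H^{-1}),\\
C(\sG)=Rp_{\hat A*}(p_A^*\sG\otimes\sL^{-1}),\qquad \Phi_i(\sG)=\sH^{-i}\bigl(C(\sG)^\vee\bigr).
\end{gather*}
By (d), $E_H$ is a vector bundle and the direct images in degrees other than $g$ vanish. The complex $C(\sG)$ is perfect, and its derived fiber at $P$ is $R\Gamma(A,\sG\otimes P^{-1})$.

\begin{lem}[{cf.\ \cite[Proposition 3.11]{Muk81}, \cite[Theorem 1.2]{Hac04}}]\label{l-twist}
\leavevmode
\begin{enumerate}
\item $\lambda_H^*E_H\cong H^{\oplus n}$ for some $n>0$.
\item There are maps $H^i(A,\sG\otimes E_H)^\vee\to H^0(\hat A,\Phi_i(\sG)\otimes H)$, natural in $\sG$. They are bijective if none of the sheaves $\Phi_j(\sG)\otimes H$ has higher cohomology.
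\item If $V^0(\sG)=\emptyset$, then $V^0(\sG\otimes E_H)=\emptyset$ for some ample $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (d) and base change, $\lambda_H^*E_H\cong R^gp_{1*}(p_1^*H\otimes\mu^*H^{-1})$. As $(p_1,\mu)$ is an automorphism of $\hat A\times\hat A$, this is $H\otimes_kH^g(\hat A,H^{-1})$.

(2) Compute the cohomology of $p_A^*\sG\otimes\sL^{-1}\otimes p_{\hat A}^*H^{-1}$ along each projection, and apply Serre duality on $\hat A$. This gives
\[
H^i(A,\sG\otimes E_H)^\vee\cong H^{i+g}(\hat A,C(\sG)\otimes H^{-1})^\vee\cong H^{-i}(\hat A,C(\sG)^\vee\otimes H).
\]
Compose with the edge map of the hypercohomology spectral sequence. Under the stated hypothesis that spectral sequence has a single nonzero column.

(3) The fibers of $C(\sG)$ have no cohomology in degrees $\leq0$. Locally, $C(\sG)$ is thus represented by a complex of free modules in degrees $\geq1$, and $\Phi_0(\sG)=0$. Twisting $\sG$ by $P\in\hat A$ replaces each $\Phi_j(\sG)$ by a translate, and a translate of $H$ differs from $H$ by an algebraically trivial bundle. By (e), a single $H$ therefore satisfies the hypothesis of (2) for all the sheaves $\sG\otimes P$. Now take $i=0$ in (2).
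\end{proof}

\subsection{A non-vanishing criterion}
The non-emptiness in the next statement could also be deduced from \cite[Corollary 3.2.2]{HP16}, whose proof uses generic vanishing. The injectivity hypothesis allows a direct argument.

\begin{prop}\label{p-nonvan}
Let $\sN\neq0$ be a coherent sheaf on $A$ admitting an injective homomorphism $F_*\sN\to\sN\otimes W$. Then $V^0(\sN)$ is nonempty and $V^0(\sN)\subset pV^0(\sN)$.
\end{prop}

\begin{proof}
Let $E$ be a vector bundle on $A$ and let $P\in\hat A$. The projection formula gives
\[
H^0(\sN\otimes F^*E\otimes P^p)=H^0(F_*\sN\otimes E\otimes P)\subset H^0(\sN\otimes E\otimes P\otimes W).
\]
If the left side is nonzero, then by Lemma \ref{l-filt} we have $P\otimes Q\in V^0(\sN\otimes E)$ for some $Q$ with $Q^p\cong\sO_A$. Every point of $\hat A$ has the form $P^p$, so
\begin{equation}\label{e-incl}
V^0(\sN\otimes F^*E)\subset p\,V^0(\sN\otimes E).
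\end{equation}
The case $E=\sO_A$ is the asserted inclusion.

Suppose that $V^0(\sN)=\emptyset$, and choose $H$ as in Lemma \ref{l-twist}(3). By \eqref{e-incl} and induction, $V^0(\sN\otimes F^{e*}E_H)=\emptyset$ for all $e\geq0$. Lemmas \ref{l-filt} and \ref{l-twist}(1) then give
\[
0=H^0(A,\sN\otimes F^{e*}E_H\otimes\lambda_{H*}\sO_{\hat A})=H^0(\hat A,\lambda_H^*\sN\otimes H^{p^e})^{\oplus n}.
\]
Since $H$ is ample, $\lambda_H^*\sN=0$. As $\lambda_H$ is faithfully flat, $\sN=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t-gv}}
This subsection is not used later. It is the argument of \cite[\S3.1]{HP16}, arranged so that no homotopy colimit is needed.

\begin{proof}
Duality for $p_{\hat A}$ gives $R\hat SD_A(\sG)\cong C(\sG)^\vee$, naturally in $\sG$. So we must show that $\Phi_i(\Omega)\to\Phi_i(F^{es}_*\Omega)$ is zero for $i>0$ and $e\gg0$. Choose an ample $H$ such that every $\Phi_j(\Omega)\otimes H$ is globally generated and has no higher cohomology. Put $\sG_e=\Omega\otimes F^{es*}E_H$. By (e), once $e$ is large we have
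\[
H^i(A,\sG_e\otimes P\otimes\lambda_{H*}\sO_{\hat A})=H^i(\hat A,\lambda_H^*(\Omega\otimes P)\otimes H^{p^{es}})^{\oplus n}=0
\]
for all $i>0$ and $P\in\hat A$.

Let $\lambda_{H*}\sO_{\hat A}\to Q$ be the top quotient of the filtration in Lemma \ref{l-filt}. If $H^{i+1}(\sG_e\otimes P)=0$ for all $P$, then the group displayed above surjects onto $H^i(\sG_e\otimes P\otimes Q)$. Descending induction on $i$ shows that $H^i(\sG_e\otimes P)=0$ for all $i>0$ and all $P$. In particular, $H^i(F^{es}_*\Omega\otimes E_H)=H^i(\sG_e)=0$ for $i>0$.

By Lemma \ref{l-twist}(2), the map $\Phi_i(\Omega)\otimes H\to\Phi_i(F^{es}_*\Omega)\otimes H$ now kills all global sections, so it is zero. Applying this to each $F^{es}_*\Omega$ in place of $\Omega$ shows that the direct limit vanishes.
\end{proof}

\section{Geometric consequences}\label{s-geom}

\subsection{Frobenius stable Kodaira dimension zero}\label{ss-kappa}
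Let $X$ be smooth and projective. Twisting the trace $F^e_*\omega_X\to\omega_X$ by $\omega_X^{m-1}$ gives maps
\[
\Tr^e:F^e_*\bigl(\omega_X^{1+(m-1)p^e}\bigr)\longrightarrow\omega_X^m .
\]
The space $S^0(X,\omega_X^m)$ consists of the sections of $\omega_X^m$ which, for every $e$, are the image of a global section under $\Tr^e$. The condition $\kappa_S(X)=0$ says that $\dim S^0(X,\omega_X^m)$ is positive and bounded as $m$ runs over the sufficiently divisible positive integers. Since $\Tr^e(tu^{p^e})=\Tr^e(t)u$, the spaces $S^0(X,\omega_X^m)$ form an ideal in the canonical ring.

\begin{lem}\label{l-kappa}
If $\kappa_S(X)=0$, then $X$ has an $F$-split open subset $U$ with $H^0(U,\sO_U)=k$.
\end{lem}

\begin{proof}
Choose $m>0$ and $0\neq s\in S^0(X,\omega_X^m)$, and let $U$ be the locus where $s$ does not vanish. Write $s=\Tr^1(t)$ for a global section $t$. Then $\varphi(h)=\Tr^1(ht)/s$ is a splitting of $U$.

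Let $h\in H^0(U,\sO_U)$, and choose $n$ such that $hs^n$ is regular on $X$. For $N>nl$, the sections $s^N,hs^N,\dots,h^ls^N$ are multiples of $s$ in the canonical ring, so they lie in $S^0(X,\omega_X^{mN})$. For $l$ large and $N$ sufficiently divisible they must be linearly dependent. Thus $h$ is algebraic over $k$, and so it is constant.
\end{proof}

\subsection{Proof of point (1) of Theorems \ref{t-open} and \ref{t-main}}\label{ss-one}
Let $X$, $U$ and $a$ be as in Theorem \ref{t-open}, and fix a splitting $\varphi$ of $U$.

\begin{lem}\label{l-U}
\leavevmode
\begin{enumerate}
\item If $P\in\hat A$ is a nonzero torsion point, then $H^0(U,a^*P)=0$.
\item The map $H^1(A,\sO_A)\to H^1(U,\sO_U)$ is injective.
\item The map $H^0(A,W)\to H^0(U,a^*W)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $P^n\cong\sO_A$ with $n>0$ and that $0\neq\sigma\in H^0(U,a^*P)$. Then $\sigma^n$ is a nonzero constant. Viewed as a rational section on $X$, $\sigma$ has neither zeros nor poles. So $a^*P$ is trivial, contrary to (a).

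(2) Let $j:U\to X$ be the inclusion and let $\Gamma=H^0(X,j_*\sO_U/\sO_X)$. We have $H^0(X,j_*\sO_U)=k$, and $H^1(X,j_*\sO_U)$ injects into $H^1(U,\sO_U)$. Hence $\Gamma$ is isomorphic to the kernel of $H^1(X,\sO_X)\to H^1(U,\sO_U)$, and in particular it is finite dimensional. By normality, a nonzero $\gamma\in\Gamma$ has a pole of some order $r>0$ along some prime divisor. The elements $\gamma^{p^e}\in\Gamma$ have poles of order $p^er$ along that divisor, so they are linearly independent. Therefore $\Gamma=0$, and we conclude by (a).

(3) For torsion $P\in\hat A$, the map $H^i(A,P)\to H^i(U,a^*P)$ is bijective for $i=0$ and injective for $i=1$. This follows from (2) and $H^0(U,\sO_U)=k$ if $P$ is trivial, and from (1) and (b) otherwise. Given an exact sequence of bundles $0\to P\to E\to E'\to0$, the five lemma shows that bijectivity on $H^0$ passes from $E'$ to $E$. Now use Lemma \ref{l-filt} and induction.
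\end{proof}

\begin{proof}[Proof of Theorem \ref{t-open}(1)]
The rule $f\mapsto\varphi(a^*f)$ is an $\sO_A$-linear map $F_*\sO_A\to(a|_U)_*\sO_U$, that is, an element of $H^0(U,a^*W)$. By Lemma \ref{l-U}(3), there is a homomorphism $\psi:F_*\sO_A\to\sO_A$ with
\begin{equation}\label{e-descent}
\varphi(a^*f)=a^*\psi(f)
\end{equation}
for all local sections $f$ of $\sO_A$. The constant $\psi(1)$ must be $1$, so $A$ is ordinary by (c).

Pick $u\in U$, and let $I$ be the kernel of $\sO_{A,a(u)}\to\sO_{X,u}$. By \eqref{e-descent} we have $\psi(I)\subset I$. For $f\in I$, Lemma \ref{l-dual} gives $f=\sum\psi(y_if)^px_i\in I^p$. As $I$ is a proper ideal, Nakayama's lemma yields $I=0$. So $a$ is dominant and, being proper, surjective.
\end{proof}

Together with Lemma \ref{l-kappa} and the equality $b_1(X)=2\dim A$, this proves Theorem \ref{t-main}(1).

\subsection{Proof of point (2) of Theorems \ref{t-open} and \ref{t-main}}

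\begin{proof}[Proof of Theorem \ref{t-open}(2)]
By point (1) we may regard $k(A)$ as a subfield of $K=k(X)$. At the generic point, $\varphi$ is an additive map $K\to K$ with $\varphi(c^ph)=c\,\varphi(h)$, and it extends $\psi$ by \eqref{e-descent}. Let $L$ be the algebraic closure of $k(A)$ in $K$, a finite extension of $k(A)$. Let $x_i,y_i$ be as in Lemma \ref{l-dual}, near any given point of $A$.

\medskip
\noindent{\bf Step 1.} \emph{The morphism $a$ is separable, $\varphi(L)\subset L$, and}
\begin{equation}\label{e-expand}
h=\sum_i\varphi(y_ih)^px_i\qquad\text{\emph{for all }}h\in L.
\end{equation}

For any $h_i\in K$ we have $\varphi\bigl(y_j\sum_i h_i^px_i\bigr)=h_j$. Thus the $x_i$, which form a basis of $k(A)$ over $k(A)^p$, stay linearly independent over $K^p$. This is MacLane's criterion for the separability of $K/k(A)$. Since $[L:L^p]=p^g$, the $x_i$ also form a basis of $L$ over $L^p$. Writing $h=\sum h_i^px_i$ with $h_i\in L$, we obtain \eqref{e-expand}, and also $\varphi(h)=\sum h_i\psi(x_i)\in L$.

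\medskip
\noindent{\bf Step 2.} \emph{There is a coherent sheaf $\sM$ with $a_*\sO_X\subset\sM\subset(a|_U)_*\sO_U$ such that $\sN=\sM/\sO_A$ admits an injection $F_*\sN\to\sN\otimes W$.}

The sheaf $\varphi(F_*\sO_X)$ is a coherent sheaf of rational functions which are regular on $U$. It is therefore contained in $\sO_X(D)$ for an effective Weil divisor $D$ disjoint from $U$. Applying the identity $\varphi(h/d^p)=\varphi(h)/d$ at points of codimension one, we get
\[
\varphi(\sO_X(2D))\subset\varphi(\sO_X(pD))\subset\sO_X(2D).
\]
Let $\sM\subset a_*\sO_X(2D)$ be the subsheaf of sections lying in $L$. It is a quasi-coherent subsheaf of a coherent sheaf, hence coherent. It contains $a_*\sO_X$, whose sections are integral over $\sO_A$, and it is preserved by $\varphi$ by Step 1. As $\varphi$ also preserves $\sO_A$, there is an $\sO_A$-linear map
\[
F_*\sN\longrightarrow\sHom(F_*\sO_A,\sN)=\sN\otimes W,\qquad h\longmapsto\bigl(y\mapsto\varphi(yh)\bigr).
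\]
It is injective: if all the $\varphi(y_ih)$ lie in $\sO_A$, then so does $h$, by \eqref{e-expand}.

\medskip
\noindent{\bf Step 3.} \emph{We have $0\notin V^0(\sN)$, and $H^0(U,a^*P)\neq0$ for all $P\in V^0(\sN)$.}

The inclusions $\sO_A\subset\sM\subset(a|_U)_*\sO_U$ show that $H^0(A,\sM)=k$. They also show that the injection of Lemma \ref{l-U}(2) factors through $H^1(A,\sO_A)\to H^1(A,\sM)$, so this map is injective too. Hence $H^0(A,\sN)=0$. For nontrivial $P$, fact (b) gives
\[
H^0(A,\sN\otimes P)\cong H^0(A,\sM\otimes P)\subset H^0(U,a^*P).
\]

\medskip
\noindent{\bf Step 4.} \emph{We have $\sN=0$, and hence $a_*\sO_X=\sO_A$.}

Otherwise, Proposition \ref{p-nonvan} and Step 3 show that Lemma \ref{l-sum} applies to $V^0(\sN)$. So there are $P_1,\dots,P_n\in V^0(\sN)$ whose product $P$ is a nonzero torsion point. By Step 3, each $a^*P_i$ has a nonzero section on $U$. The product of these sections is a nonzero element of $H^0(U,a^*P)$, contradicting Lemma \ref{l-U}(1).
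\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(2)]
Suppose that $\kappa_S(X)=0$ and $b_1(X)=2\dim X$. By Lemma \ref{l-kappa} and Theorem \ref{t-open}, $A$ is ordinary, $a$ is surjective, and $a_*\sO_X=\sO_A$. Since $\dim A=\dim X$, the morphism $a$ is birational.

Conversely, let $X$ be birational to an ordinary abelian variety $B$. Rational maps from smooth varieties to abelian varieties are morphisms, so the birational map $X\dashrightarrow B$ is a morphism with the universal property of the Albanese. Thus $\deg a=1$ and $b_1(X)=2\dim X$. The varieties $X$ and $B$ have the same pluricanonical forms, and their trace maps agree on a common open subset, so $\kappa_S(X)=\kappa_S(B)$. By (c), the maps $\sO_B\to F^e_*\sO_B$ split, and hence their duals $F^e_*\omega_B\to\omega_B$ are split surjections. Therefore $S^0(B,\omega_B^m)=H^0(B,\omega_B^m)\cong k$ for all $m>0$, and $\kappa_S(B)=0$.
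\end{proof}

\end{document}
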